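\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\newcommand{\qed}{\hfill$\square$}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\begin{document}

\title{Small time asymptotics of the heat kernel of the $P(\phi)_2$ stochastic evolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the exact small time asymptotics, prefactor included, of the transition density of the stochastic quantization equation on the two-dimensional torus. The result holds for every polynomial interaction and at every pair of points of the state space. Varadhan's formula is true once the density is normalized by its diagonal values. Without this normalization it is wrong by an explicit constant, and between independent samples of the invariant measure the distance has to be renormalized. We also prove that the transition semigroup is of trace class, and that its generator has $\exp((1+o(1))\sqrt{\pi\lambda/6})$ eigenvalues of modulus at most $\lambda$.
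\end{abstract}

\section{Introduction}

This paper determines the small time behaviour of the transition density of the following equation on the two-dimensional torus $\TT$:
\begin{equation}\label{spde}
\left.\begin{array}{rcl}
dX_s&=&(-AX_s-\wick{P'(X_s)})\,ds+\sqrt2\,dW_s,\\
X_0&=&x.
\end{array}\right\}
\end{equation}
Here $A=1-\Delta$, the process $W$ is a cylindrical Wiener process on $L^2(\TT)$, $P$ is a polynomial bounded below, and the colons denote Wick renormalization. The solution is a diffusion in a space of distributions, reversible for the $P(\phi)_2$ measure $\mu$. Its heat kernel $p_t(x,y)$ is the density of the law of the whole field $X_t$ with respect to $\mu$. We prove that, uniformly for $x$ and $y$ in bounded sets,
\[
p_t(x,y)=\ZZ\,q_t(x,y)\,e^{\Theta_t(x,y)}\,(1+o(1))\qquad\mbox{as }t\to0,
\]
where $\ZZ$ is the partition function, $q_t$ is the Mehler kernel and $\Theta_t$ is an explicit polynomial. We also find the asymptotics of the heat trace. The interaction is not assumed to be small or convex.

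In finite dimensions, Varadhan~\cite{Va} proved that $t\log p_t(x,y)\to-d(x,y)^2/4$, where $d$ is the intrinsic distance, and deduced a large deviation principle for trajectories. The prefactor was studied by Molchanov~\cite{Mo}, and the integral of the kernel over the diagonal gives Weyl's law.

In infinite dimensions, most work has concerned the consequences of Varadhan's formula that can be stated without a density. Small time large deviations for trajectories were proved by Zhang~\cite{Zh} and by Jegaraj~\cite{Je2}, whose paper is our starting point, and for other equations with trace class noise in~\cite{XZ,LLX}. A formula with sets in place of points appears in~\cite{Zh}, and Hino and Ram\'{\i}rez~\cite{HR} proved it for general symmetric diffusions. Pointwise results are available for Gaussian models, namely a class of symmetric Ornstein--Uhlenbeck processes~\cite{Je1} and Brownian motions on infinite products~\cite{BS}. For semilinear equations, Goldys and Maslowski~\cite{GM1,GM2} represented the density by means of Girsanov's theorem and the Ornstein--Uhlenbeck bridge, and estimated it at fixed times. That representation would require the drift in (\ref{spde}) to take values in $L^2(\TT)$, which it does not. The time-shifted Girsanov method~\cite{MRS} allows singular drifts, but its conclusion is absolute continuity. We know of no earlier pointwise small time asymptotics of the heat kernel, or eigenvalue asymptotics, for a singular stochastic partial differential equation.

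We write the logarithm of the density as the value of a control problem. This idea goes back to Fleming and Sheu~\cite{FS}, and we use it in the form due to F\"ollmer~\cite{Fo} and Bou\'e and Dupuis~\cite{BD}, which Barashkov and Gubinelli~\cite{BG1} applied to Gibbs measures. We centre the control problem at the Ornstein--Uhlenbeck bridge. The difficulty is that the drift of the bridge has a non-integrable singularity at the final time, where it is paired with a distribution. Its pairing with the Wick powers of the bridge can be averaged exactly. For the other terms we show that a control of finite cost forces the nonlinear remainder to reach its final value at a H\"older rate, with a constant that grows less than linearly in the cost.

The results are stated in Section~\ref{s:results} and proved in Sections~\ref{s:bridge} to~\ref{s:trace}.

\section{Problem formulation and results}\label{s:results}

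Let $\TT=\mathbb{R}^2/\mathbb{Z}^2$ and $H=L^2(\TT)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Let $(e_k)$ be a real orthonormal basis of eigenfunctions of $A$, with eigenvalues $1=\lambda_1\le\lambda_2\le\cdots$. Let $\Pi_\Lambda$ be the projection on the modes with $\lambda_k\le\Lambda$. A count of lattice points gives $|\Tr\Pi_\Lambda-\Lambda/4\pi|\le C\sqrt\Lambda$, and so
\begin{equation}\label{free}
-\sum_k\log(1-e^{-t\lambda_k})=\frac{\pi}{24t}+O(t^{-1/2})\qquad\mbox{as }t\to0 .
\end{equation}
The Sobolev space $H^\alpha$ has norm $|A^{\alpha/2}\cdot|$. We write $\|\cdot\|_\alpha$ for the norm of the Besov space $B^\alpha_{\infty,\infty}$ and $\mathcal{C}^\alpha$ for the completion of the smooth functions in this norm.

Let $P$ be a real polynomial of even degree $n\ge4$ with positive leading coefficient. The state space is $E:=\mathcal{C}^{-\kappa}$. Here $\kappa$ is any positive number below a threshold that depends only on $n$; the threshold is lowered finitely many times in the proofs. Constants $C$ depend only on $P$, $\kappa$ and any displayed subscripts. For $x,y\in E$ we always write
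\[
R:=1+\|x\|_{-\kappa}+\|y\|_{-\kappa}.
\]

For a polynomial $f$ and a real number $c$, let $f_c:=\exp(-\frac c2\partial^2)f$. When $f(u)=u^j$ this is the Hermite polynomial $\mathrm{He}_j(u,c)$. Set $c(r):=\Tr(A^{-1}e^{-2rA})$ and
\begin{equation}\label{wick}
\wick{f(x)}\;:=\lim_{r\to0}f_{c(r)}(e^{-rA}x),
\end{equation}
whenever the limit exists as a distribution. This limit, and limits as $\eta\to0$ below, are taken along the sequence $2^{-i}$.

Let $\gamma$ be the centred Gaussian measure on $E$ with covariance $A^{-1}$. The functions $V_r(x):=\int_\TT P_{c(r)}(e^{-rA}x)$ converge, $\gamma$ a.e.\ and in $L^2(\gamma)$, to a limit $V$. By Nelson's theorem~\cite{Si}, $\ZZ:=\int e^{-V}d\gamma$ is finite. The $P(\phi)_2$ measure is $\mu:=\ZZ^{-1}e^{-V}\gamma$. It is equivalent to $\gamma$, so it has full support in $E$.

Let $Z^x_s:=e^{-sA}x+\sqrt2\int_0^se^{-(s-r)A}dW_r$. Following Da Prato and Debussche~\cite{DD}, the solution of (\ref{spde}) is $X^x:=Z^x+u$, where
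\begin{equation}\label{dd}
\partial_su=-Au-\sum_{k=0}^{n-1}\frac{u^k}{k!}\,\wick{P^{(k+1)}(Z^x)}\,,\qquad u_0=0 .
\end{equation}
The known facts that we need about $X^x$ and its transition semigroup $(\PP_t)$ are stated as Theorem~\ref{t:known} in the appendix. On $L^2(\mu)$ we have $\PP_t=e^{-t\mathcal{L}}$, with $\mathcal{L}$ self-adjoint and non-negative.

Set $K_t:=A(e^{2tA}-1)^{-1}$. The transition semigroup $(\QQ_t)$ of $Z^x$ has, with respect to $\gamma$, the Mehler kernel $q_t$, given for all $x,y\in E$ by
\begin{equation}\label{mehler}
\log q_t(x,y)=-\tfrac12\sum_k\log(1-e^{-2t\lambda_k})-\tfrac12\langle x,K_tx\rangle-\tfrac12\langle y,K_ty\rangle+\langle x,K_te^{tA}y\rangle .
\end{equation}
Products such as $K_te^{tA}$ are read as single functions of $A$.

We now define the correction $\Theta$. For $0<s<T\le2$ and $x,y\in E$, set
\[
m_s:=\frac{\sinh((T-s)A)}{\sinh(TA)}\,x+\frac{\sinh(sA)}{\sinh(TA)}\,y,\qquad
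\Gamma_s:=\frac{(1-e^{-2sA})(1-e^{-2(T-s)A})}{A(1-e^{-2TA})}.
\]
These are the mean and covariance of $Z^x_s$ given $Z^x_T=y$. Set also
\[
\beta_s:=\partial_sm_s+Am_s,\qquad \delta_s:=\Tr(A^{-1}-\Gamma_s),\qquad
\tau_s:=2\Tr\frac{e^{2sA}-1}{e^{2TA}-1}.
\]
The functions $m_s$ and $\beta_s$ are smooth and the two traces are finite. For a polynomial $f$ define functions on $\TT$ by
\begin{eqnarray*}
w^f_s(x,y)&:=&\beta_s\,f'_{\delta_s}(m_s)-\tau_s\,f''_{\delta_s}(m_s),\\
\vartheta^f_T(x,y)&:=&f_{\delta_{T/2}}(m_{T/2})-\frac12\int_0^{T/2}\big(w^f_s(x,y)+w^f_s(y,x)\big)\,ds .
\end{eqnarray*}
Finally, let $\Theta_T(x,y):=\int_\TT\vartheta^P_T(x,y)$. No Wick power of $x$ or $y$ enters this definition.

We prove two theorems. In each, $\theta$ is a positive number depending only on $n$.

\begin{thm}\label{t:kernel}
For each $t\in(0,1]$ there is a continuous symmetric function $p_t:E\times E\to(0,\infty)$ such that $\PP_t(x,dy)=p_t(x,y)\,\mu(dy)$ for every $x\in E$. For all $t\in(0,1]$ and all $x,y\in E$,
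\begin{equation}\label{main}
\left|\log\frac{p_t(x,y)}{\ZZ\,q_t(x,y)}-\Theta_t(x,y)\right|\le C\,t^\theta R^{7n^4}.
\end{equation}
Moreover $|\Theta_t(x,y)|\le Ct^{-2n\kappa}R^n$.
\end{thm}

\begin{thm}\label{t:trace}
For every $t>0$ the operator $\PP_t$ is of trace class on $L^2(\mu)$, and
\begin{equation}\label{trace}
\log\Tr\PP_t=\frac{\pi}{24t}+O(t^{-1+\theta})\qquad\mbox{as }t\to0 .
\end{equation}
Consequently $\mathcal{L}$ has discrete spectrum, and the number $\mathsf{n}(\lambda)$ of its eigenvalues in $[0,\lambda]$, counted with multiplicity, satisfies $\log\mathsf{n}(\lambda)\sim\sqrt{\pi\lambda/6}$ as $\lambda\to\infty$.
\end{thm}

The factor $e^{\Theta_t}$ is in general unbounded as $t\to0$. For example, if $P(u)=u^4$ then
\[
\Theta_t(0,0)=3\delta_{t/2}^2-12\int_0^{t/2}\tau_s\delta_s\,ds\sim\frac{3(\log t)^2}{16\pi^2}.
\]
It is invisible on the scale $1/t$, however, and so Theorem~\ref{t:kernel} decides what becomes of Varadhan's formula.

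\begin{cor}\label{c:var}
The following limits hold as $t\to0$.
\begin{enumerate}
\item For all $x,y\in E$, with $|x-y|=\infty$ if $x-y\notin H$,
\[
t\log\frac{p_t(x,y)}{\sqrt{p_t(x,x)\,p_t(y,y)}}\to-\frac14|x-y|^2 .
\]
\item For all $x,y\in E\cap H$,
\[
t\log p_t(x,y)\to\frac{\pi}{96}-\frac14|x-y|^2 .
\]
\item For $\mu$ a.e.\ $x$ and every $y\in E$ with $x-y\in H$,
\[
t\log p_t(x,y)\to\frac{\pi}{96}+\frac{\log2}{4\pi}-\frac14|x-y|^2 .
\]
\item For $\mu\otimes\mu$ a.e.\ $(x,y)$, the renormalized squared distance
\[
\mathfrak{d}(x,y):=\lim_{\Lambda\to\infty}\Big(|\Pi_\Lambda(x-y)|^2-\frac{\log\Lambda}{2\pi}\Big)
\]
exists in $\mathbb{R}$, and
\[
t\log p_t(x,y)+\frac1{8\pi}\log\frac2t\to\frac{\pi}{96}+\frac{\log2}{4\pi}-\frac14\mathfrak{d}(x,y).
\]
\end{enumerate}
\end{cor}
\textbf{Proof.} By Theorem~\ref{t:kernel} we may replace $p_t$ by $q_t$. Let $\psi(u)=u/\sinh u$ and $\varphi(u)=u/(e^u+1)$. Equations (\ref{free}) and (\ref{mehler}) give
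\[
t\log q_t(x,y)=\tfrac{\pi}{96}-\tfrac14\langle x-y,\psi(tA)(x-y)\rangle+\tfrac12\langle x,\varphi(tA)x\rangle+\tfrac12\langle y,\varphi(tA)y\rangle+o(1).
\]
Since $\psi$ decreases from $\psi(0)=1$, part (1) follows by monotone convergence. If $z\in H$ then $\langle z,\varphi(tA)z\rangle\to0$ by dominated convergence, which gives part (2).

For $\gamma$ a.e.\ $x$, the strong law of large numbers gives $\sum_{\lambda_k\le\Lambda}\lambda_k\langle x,e_k\rangle^2\sim\Lambda/4\pi$. Summing by parts, we get
\[
\langle x,\varphi(tA)x\rangle\to\frac1{4\pi}\int_0^\infty\frac{du}{e^u+1}=\frac{\log2}{4\pi}.
\]
By the Cauchy--Schwarz inequality the limit is the same at every $y\in x+H$. This proves part (3).

Under $\gamma\otimes\gamma$ the variables $\langle x-y,e_k\rangle^2-2/\lambda_k$ are independent and centred, with summable variances. Also $\sum_{\lambda_k\le\Lambda}2/\lambda_k-(\log\Lambda)/2\pi$ converges. Hence $\mathfrak{d}$ exists a.e. Since $-\int_0^\infty\psi'(u)\log u\,du=\log2$, dominated convergence gives
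\[
\langle x-y,\psi(tA)(x-y)\rangle=-\int_0^\infty\psi'(u)\,|\Pi_{u/t}(x-y)|^2du=\frac1{2\pi}\log\frac2t+\mathfrak{d}(x,y)+o(1),
\]
and part (4) follows.\qed

The proofs are carried out for the regularized density
\[
\rho_\eta(x,y):=\EE\,q_\eta(X^x_t,y),\qquad 0<\eta\le t\le1 .
\]
This is the density with respect to $\gamma$ that results from running (\ref{spde}) for time $t$ and then the linear equation for time $\eta$. From now on $T:=t+\eta$ and $\bar s:=s\wedge(T-s)$. It is essential that the constants $C$ do not depend on $\eta$.

Section~\ref{s:bridge} treats the Gaussian objects, and Section~\ref{s:control} turns $\log\rho_\eta$ into a control problem. The deterministic estimates of Section~\ref{s:path} give the two halves of (\ref{main}) in Sections~\ref{s:lower} and~\ref{s:upper}. Theorem~\ref{t:trace} needs a further estimate for large fields and is proved in Section~\ref{s:trace}.

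\section{The bridge and the correction term}\label{s:bridge}

In this section $f$ is $P$ or one of its derivatives. The Besov space inequalities (\ref{smooth}) to (\ref{prod2}) are listed in the appendix.

\begin{lem}\label{l:theta}
\begin{enumerate}
\item We have $\|\beta_s\|_{2\kappa}\le CR(T-s)^{-1-2\kappa}$ and $\|m_s\|_{2\kappa}+|\delta_s|\le CR\,\bar s^{-2\kappa}$.
\item The function $\vartheta^f_T(x,y)\in C(\TT)$ depends continuously on $(T,x,y)$, and its supremum norm is at most $CR^nT^{-2n\kappa}$.
\item As $\eta\to0$ with $t,x,y$ fixed, we have, uniformly on $\TT$,
\[
\frac12\int_0^tw^f_s(x,y)\,ds=f_{c(\eta)}(e^{-\eta A}y)-\vartheta^f_t(x,y)+o(1).
\]
\end{enumerate}
\end{lem}
\textbf{Proof.} Differentiating $m_s$ gives
\begin{equation}\label{beta}
\beta_s=2(A+K_T)e^{-(T-s)A}(y-e^{-TA}x),
\end{equation}
and the bound on $\beta_s$ follows from (\ref{smooth}). Since $m_s=e^{-sA}x+\int_0^se^{-(s-r)A}\beta_r\,dr$, we get
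\begin{equation}\label{mend}
\|m_s-e^{-sA}x\|_{2\kappa}\le CR\,s\,T^{-1-2\kappa}\qquad\mbox{for }s\le T/2 .
\end{equation}
Together with the symmetry $m_s(x,y)=m_{T-s}(y,x)$, this gives the bound on $m_s$. The formula for $\Gamma_s$ shows that $0\le\delta_s=\delta_{T-s}\le c(s)+c(T-s)\le C\log(2/\bar s)$. This proves part (1).

For $s\le T/2$ we have $\tau_s\le2\Tr e^{-TA}\le C/T$. Therefore
\begin{equation}\label{wbound}
\|w^f_s\|_{L^\infty}\le CR^nT^{-1}s^{-2n\kappa}\qquad\mbox{for }s\le T/2,
\end{equation}
and part (2) follows by integration and dominated convergence.

Direct calculation gives $\beta_s(x,y)-\beta_{T-s}(y,x)=2\partial_sm_s$ and $\tau_s-\tau_{T-s}=\partial_s\delta_s$. Since $\partial_cf_c=-\frac12f_c''$, it follows that
\[
w^f_s(x,y)=2\,\partial_s\big[f_{\delta_s}(m_s)\big]+w^f_{T-s}(y,x).
\]
Using this identity on $[T/2,t]$, we obtain
\[
\frac12\int_0^tw^f_s(x,y)\,ds=f_{\delta_t}(m_t)-\vartheta^f_T(x,y)-\frac12\int_0^\eta w^f_s(y,x)\,ds .
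\]
The last integral tends to zero by (\ref{wbound}), and $\vartheta^f_T\to\vartheta^f_t$. By (\ref{mend}) and symmetry, $\|m_t-e^{-\eta A}y\|_{L^\infty}=O(\eta)$. Also
\[
\delta_t-c(\eta)=\Tr\frac{(1-e^{-2\eta A})^2e^{-2tA}}{A(1-e^{-2TA})}=O(\eta^2).
\]
In view of part (1), $f_{\delta_t}(m_t)-f_{c(\eta)}(e^{-\eta A}y)=O(\eta^{1-2n\kappa})$ uniformly on $\TT$.\qed

Set $\Psi_\eta(x,y):=\frac12\int_0^t\int_\TT w^P_s(x,y)\,ds$. This is a continuous function on $E\times E$, and Lemma~\ref{l:theta}(3) gives
\begin{equation}\label{psilim}
V_\eta(y)-\Psi_\eta(x,y)\to\Theta_t(x,y)\qquad\mbox{as }\eta\to0 .
\end{equation}

Given a cylindrical Wiener process $B$, the bridge from $x$ to $y$ in time $T$ is the solution of the linear equation
\[
dY_s=(-AY_s+b_s)\,ds+\sqrt2\,dB_s,\qquad Y_0=x,\qquad b_s:=2K_{T-s}(e^{(T-s)A}y-Y_s).
\]
We use it only on $[0,t]$, where $b_s$ is a smooth function. Solving mode by mode shows that $Y_s$ is Gaussian with mean $m_s$ and covariance $\Gamma_s$, and that
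\begin{equation}\label{bfluct}
b_s=\beta_s-2K_{T-s}(Y_s-m_s).
\end{equation}
Note that $b_s$ is twice the gradient of $\log q_{T-s}(\cdot,y)$ at $Y_s$. It\^o's formula and the identity $\partial_rK_r=-2K_r(K_r+A)$ give
\begin{equation}\label{ito}
\begin{array}{rcl}
db_s&=&Ab_s\,ds-2\sqrt2\,K_{T-s}\,dB_s,\\[2pt]
d\log q_{T-s}(Y_s,y)&=&\frac14|b_s|^2ds+\frac1{\sqrt2}\langle b_s,dB_s\rangle .
\end{array}
\end{equation}

For $0\le k\le n-1$ set $\zeta_k(s):=\frac1{k!}\wick{P^{(k+1)}(Y_s)}$. In particular $\zeta_{n-1}$ is a positive constant. With $\chi:=1/(4n\kappa)$, define
\begin{eqnarray*}
N_s&:=&1+\sum_k\|\zeta_k(s)\|_{-\kappa}+(T-s)\|b_s\|_{2\kappa}+1_{\{x=y\}}(T-s)^{1-1/n}\|b_s\|_{\kappa-2/n},\\
N&:=&\Big(\frac1t\int_0^tN_s^\chi\,ds\Big)^{1/\chi}.
\end{eqnarray*}
The last term of $N_s$ is needed only in Section~\ref{s:trace}. Lowering the threshold for $\kappa$ makes $\chi$ as large as we wish.

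\begin{lem}\label{l:gauss}
We have $\EE\big[b_s\,\wick{f'(Y_s)}\big]=w^f_s(x,y)$ for $0<s\le t$. For every $l\ge1$,
\[
\EE N^l\le C_l\,(R^nt^{-2n\kappa})^l .
\]
\end{lem}
\textbf{Proof.} The field $\phi:=Y_s-m_s$ has covariance $\Gamma_s\le A^{-1}$, so Lemma~\ref{l:wick} provides its Wick powers $\phi^{\diamond j}$. The identity
\begin{equation}\label{addition}
f_c(m+u)=\sum_j\frac1{j!}f^{(j)}_{c-c'}(m)\,\mathrm{He}_j(u,c')
\end{equation}
gives $\wick{f(Y_s)}=\sum_j\frac1{j!}f^{(j)}_{\delta_s}(m_s)\,\phi^{\diamond j}$. By (\ref{bfluct}), the covariance of $b_s$ and $\phi$ at one point of $\TT$ is $-2\Tr(K_{T-s}\Gamma_s)=-\tau_s$. The first assertion now follows from the orthogonality of Wiener chaoses.

By Lemma~\ref{l:theta}(1), (\ref{bfluct}), (\ref{smooth}) and (\ref{prod}), the $l$th moment of each term of $N_s$ except the last is at most $C_l(R^n\bar s^{-2n\kappa})^l$. For the last term, let $x=y$ and $r=T-s$. Then $\beta_s=2Ae^{-rA}(1+e^{-TA})^{-1}x$, so $\|\beta_s\|_{\kappa-2/n}\le CRr^{-1+1/n-\kappa}$. The covariance of $b_s$ is $4K_r^2\Gamma_s\le2r^{-1}e^{-2rA}$. Hence the covariance of $A^{\kappa-1/n}(b_s-\beta_s)$ is at most $Cr^{-2+2/n-2\kappa}A^{-1}$, and Lemma~\ref{l:wick} with $j=1$ shows that the last term obeys the same moment bound. Since $2n\kappa\chi=\frac12$ and $t\le T\le2t$, Minkowski's inequality proves the claim for $l\ge\chi$, and hence for all $l$.\qed

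\section{Reducing the problem to a control problem}\label{s:control}

Fix $a\in H^1$. We shall represent $\rho_\eta(x+a,y+a)$ using the bridge from $x$ to $y$. The shift $a$ will be zero until Section~\ref{s:trace}.

A \emph{control} consists of a filtered probability space, a cylindrical Wiener process $B$ on it, and a progressively measurable $H$-valued process $h$ with $\EE\int_0^t|h_s|^2ds<\infty$. Construct $Y$ and $b$ from $B$, and set
\[
\hat W_s:=B_s+\frac1{\sqrt2}\int_0^s(b_r+h_r)\,dr .
\]
By Lemma~\ref{l:follmer}(1), the law of $\hat W$ on $[0,t]$ is absolutely continuous with respect to that of $W$. We may therefore evaluate the solution of (\ref{spde}), started at $x+a$, on the path $\hat W$. Call the result $\hat X$. Its linear part is $Y_s+e^{-sA}a+\int_0^se^{-(s-r)A}h_r\,dr$. By Theorem~\ref{t:known}(1),
\begin{equation}\label{vreg}
v:=\hat X-Y\in C([0,t];H^1)\cap L^2(0,t;H^{3/2})\qquad\mbox{a.s.}
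\end{equation}
The map $v\mapsto v^k$ is continuous from $H^1$ to $H^{1/2}$. We can therefore apply Taylor's formula before taking the limit in (\ref{wick}), and expand the drift around $Y$ instead of around the linear part. This gives
\begin{equation}\label{veq}
\partial_sv=-Av-F+h,\qquad v_0=a,\qquad F_s:=\sum_{k=0}^{n-1}\zeta_k(s)\,v_s^k .
\end{equation}
For $u\in H^1$ and $r>0$ let $I_r(u,a):=\frac12|(A+K_r)^{1/2}(a-e^{-rA}u)|^2$. Define
\[
\HH:=\frac14\int_0^t|h_s|^2ds+I_\eta(v_t,a),\qquad
J:=\EE\Big[\HH+\frac12\int_0^t\langle b_s,F_s\rangle\,ds\Big].
\]
We call $\HH$ the cost. Since $A+K_\eta=A(1-e^{-2\eta A})^{-1}$ dominates both $A$ and $1/(2\eta)$, we have
\begin{equation}\label{terminal}
|a-e^{-\eta A}v_t|^2\le4\eta\HH,\qquad\|a-e^{-\eta A}v_t\|_{H^1}^2\le2\HH .
\end{equation}

\begin{pro}\label{p:control}
For every control,
\[
\log\rho_\eta(x+a,y+a)\ge\log q_T(x+a,y+a)+I_T(a,a)-J .
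\]
If $q_\eta(X^{x+a}_t,y+a)$ is square integrable, then equality holds for some control.
\end{pro}
\textbf{Proof.} Lemma~\ref{l:energy} below, which is deterministic, shows that $\EE\sup_s|v_s|^2<\infty$. Hence $\EE\HH<\infty$, and the stochastic integrals in this proof have mean zero. By (\ref{mehler}), for $z\in E$ and $u\in H^1$,
\begin{eqnarray*}
\log q_r(z+u,y+a)&=&\log q_r(z,y)+\langle K_r(e^{rA}y-z),u\rangle\\
&&{}+\langle K_r(e^{rA}z-y),a\rangle+\tfrac12\|a\|_{H^1}^2-I_r(u,a).
\end{eqnarray*}
Take $r=T-s$, $z=Y_s$ and $u=v_s$, and compare the expectations at $s=t$ and $s=0$.

The first term increases by $\frac14\EE\int_0^t|b_s|^2ds$, by (\ref{ito}). The second term is $\frac12\langle b_s,v_s\rangle$, and by (\ref{ito}) and (\ref{veq}) it increases by $\frac12\EE\int_0^t\langle b_s,h_s-F_s\rangle ds$. The same computation shows that $\int_0^t\langle b_s,F_s\rangle ds$ is integrable. The third term does not change, because
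\[
\EE K_r(e^{rA}Y_s-y)=Ay-\tfrac12e^{rA}\beta_s
\]
is independent of $s$ by (\ref{beta}). Consequently
\[
\EE\Big[\log q_\eta(\hat X_t,y+a)-\frac14\int_0^t|b_s+h_s|^2ds\Big]=\log q_T(x+a,y+a)+I_T(a,a)-J .
\]
By Lemma~\ref{l:follmer}(1) and Jensen's inequality, the left side is at most $\log\rho_\eta(x+a,y+a)$.

For equality, apply Lemma~\ref{l:follmer}(2) to the probability measure $\mathbb{Q}$ with density proportional to $q_\eta(X_t^{x+a},y+a)$. It provides a $\mathbb{Q}$-Wiener process $B$ and a drift $\xi$. For the control $h:=\xi-b$ we have $\hat W=W$, and the left side equals $\log\rho_\eta(x+a,y+a)$.\qed

\section{Pathwise bounds}\label{s:path}

The two lemmas of this section hold for any single path $v$ satisfying (\ref{vreg}) and (\ref{veq}), with $h\in L^2(0,t;H)$ and $N<\infty$. Fix
\[
\sigma:=1-\frac1n,\qquad\epsilon:=\frac1{12n^3},
\]
and set
\[
L:=1+\sup_{s\le t}\|v_s\|_{L^n}^n,\qquad S:=1+\sup_{s\le t}\|v_s\|_{H^\sigma},\qquad U:=\HH^{1/2}+S+N^2L^2,
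\]
\[
D_s:=\int_\TT\big(v_s^{n-2}|\nabla v_s|^2+v_s^{2n-2}\big),\qquad M:=\HH+N^{n^2}.
\]
We need an accurate bound on $L$. For $U$ any polynomial bound will do, because $U$ is only ever raised to small powers.

Write $d_zg:=g(\cdot+z)-g$, and for $0<\alpha<1$ let
\[
[g]_\alpha:=\|g\|_{L^1}+\sup_{0<|z|\le1}|z|^{-\alpha}\|d_zg\|_{L^1},
\]
which is a norm on $B^\alpha_{1,\infty}$. For $1\le k\le n$ and $3\kappa\le\alpha\le1$ we have
\begin{equation}\label{interp}
[u^k]_\sigma\le C\|u\|_{H^\sigma}^k,\qquad[g]_{2\kappa}\le C\|g\|_{L^1}^{1-\alpha}[g]_\sigma^\alpha .
\end{equation}
The first inequality follows from the Cauchy--Schwarz inequality and the embedding $H^\sigma\subset L^{2n}$. The second is immediate from the definition, since $\sigma\ge\frac34$.

The first lemma is the $L^p$ energy estimate of Mourrat and Weber~\cite{MW}, with a control added. The exponent $n$ is the one for which the right side is linear in the cost.

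\begin{lem}\label{l:energy}
For a.e.\ $s$,
\begin{equation}\label{energy}
\frac d{ds}\|v_s\|_{L^n}^n+C^{-1}D_s\le CN_s^{n^2}+C|h_s|^2 .
\end{equation}
The last term can be omitted if $\langle h_s,v_s^{n-1}\rangle\le0$. Moreover
\begin{equation}\label{top}
[v_s^{n-1}]_{2/n}\le CL^{(n-2)/n}(1+D_s)^{1/n}.
\end{equation}
\end{lem}
\textbf{Proof.} We have $\partial_sv\in L^1(0,t;H^{-1/2})$ and $v^{n-1}\in C([0,t];H^{1/2})$. Mollification therefore justifies the identity
\[
\frac1n\frac d{ds}\|v\|_{L^n}^n+\int_\TT\big((n-1)v^{n-2}|\nabla v|^2+v^n+\zeta_{n-1}v^{2n-2}\big)=\langle h,v^{n-1}\rangle-\sum_{k=0}^{n-2}\langle\zeta_k,v^{k+n-1}\rangle .
\]
Let $g=v|v|^{n/2-1}$. Pointwise $|d_zv|^n\le C|d_zg|^2$, and $\int_\TT|\nabla g|^2\le CD_s$. Hence
\[
\|d_zv\|_{L^n}\le C|z|^{2/n}D_s^{1/n}.
\]
H\"older's inequality now gives (\ref{top}). For $n-1\le j\le2n-3$ we have $\frac1n+\frac{j-1}{2n-2}\le1-\frac1{n(n-1)}$, so it also gives
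\[
[v^j]_{2/n}\le C(1+D_s)^{1/n}\|v\|_{L^{2n-2}}^{j-1}\le C(1+D_s)^{1-\frac1{n(n-1)}} .
\]
By (\ref{dual}) and Young's inequality, the sum over $k$ is bounded by an arbitrarily small multiple of $D_s$ plus $CN_s^{n^2}$. Finally, $\langle h,v^{n-1}\rangle\le|h|D_s^{1/2}$.\qed

Since $\chi\ge n^2$, the integral over $[0,t]$ of the right side of (\ref{energy}) is at most $CM$.

\begin{lem}\label{l:key}
For $s\le t$,
\begin{eqnarray}
\int_0^s\|e^{-(s-r)A}F_r\|_{H^\sigma}\,dr&\le&CNLS^{1/2},\label{duh1}\\
\|v_s-e^{-sA}a\|_{H^\sigma}&\le&C\HH^{1/2}+CNLS^{1/2}.\label{duh2}
\end{eqnarray}
For $1\le k\le n-1$,
\begin{equation}\label{key}
\int_0^t\big|\langle b_s\zeta_k(s),v_s^k-a^k\rangle\big|\,ds\le C\,t^{\epsilon/10}N^2\,U^{2n\epsilon}L^{k/n}.
\end{equation}
\end{lem}
\textbf{Proof.} By (\ref{prod2}), and (\ref{interp}) with $\alpha=1/(2n)$,
\begin{equation}\label{Fbound}
\|F_r\|_{H^{-1-2\kappa}}\le CN_rLS^{1/2}.
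\end{equation}
The norm of $e^{-(s-r)A}$ from $H^{-1-2\kappa}$ to $H^\sigma$ is at most $C(s-r)^{-1+1/(2n)-\kappa}$. Since $1/\chi<1/(2n)-\kappa$, H\"older's inequality gives (\ref{duh1}). Duhamel's formula then gives (\ref{duh2}), because $\|\int_0^se^{-(s-r)A}h_r\,dr\|_{H^1}^2\le2\HH$.

We next show that $v_s$ is close to $a$ when $s$ is close to $T$. By (\ref{terminal}),
\[
\|v_t-a\|_{H^{-2}}\le\eta|v_t|+2(\eta\HH)^{1/2}\le C\eta^{1/2}U .
\]
Integrating (\ref{veq}) from $s$ to $t$ and using (\ref{Fbound}) and $NLS^{1/2}\le U$, we get $\|v_s-v_t\|_{H^{-2}}\le C(t-s)^{1/2}U$. Thus $\|v_s-a\|_{H^{-2}}\le C(T-s)^{1/2}U$. Since $a=v_0$, we also have $\|v_s-a\|_{H^{1/2}}\le2U$. Interpolation gives
\[
|v_s-a|\le C(T-s)^{1/10}U .
\]
The function $g:=v_s^k-a^k$ therefore satisfies the three bounds
\[
\|g\|_{L^1}\le2L^{k/n},\qquad\|g\|_{L^1}\le C(T-s)^{1/10}U^n,\qquad[g]_\sigma\le CU^n .
\]
Apply (\ref{interp}) with $\alpha=\epsilon$, and use these bounds with the exponents $1-2\epsilon$, $\epsilon$ and $\epsilon$. The result is
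\[
[g]_{2\kappa}\le C(T-s)^{\epsilon/10}U^{2n\epsilon}L^{k/n}.
\]
By (\ref{prod}), $\|b_s\zeta_k(s)\|_{-\kappa}\le CN_s^2(T-s)^{-1}$. Since $2/\chi<\epsilon/10$, H\"older's inequality gives
\[
\int_0^tN_s^2(T-s)^{-1+\epsilon/10}ds\le Ct^{\epsilon/10}N^2 .
\]
Inequality (\ref{key}) now follows from (\ref{dual}).\qed

\begin{cor}\label{c:J}
Let $a=0$ and $\theta=\epsilon/20$. For every control,
\[
-Ct^\theta R^{n^3}\le J-\Psi_\eta(x,y)\le2\,\EE\HH+Ct^\theta R^{n^3}.
\]
\end{cor}
\textbf{Proof.} Inequality (\ref{energy}) gives $L\le CM$. Inequality (\ref{duh2}) gives $S\le C(\HH^{1/2}+N^2L^2)$, so $U\le CM^3$. By (\ref{key}) and Young's inequality,
\[
\frac12\int_0^t|\langle b_s,F_s-\zeta_0(s)\rangle|\,ds\le Ct^{\epsilon/10}N^2M^{1-\frac1{2n}}\le t^{\epsilon/10}(M+CN^{4n})\le\HH+Ct^{\epsilon/10}N^{n^2}.
\]
Take expectations. Lemma~\ref{l:gauss} gives $\frac12\EE\int_0^t\langle b_s,\zeta_0(s)\rangle ds=\Psi_\eta(x,y)$ and $\EE N^{n^2}\le Ct^{-2n^3\kappa}R^{n^3}$. For small $\kappa$ this proves the claim.\qed

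\section{The lower bound}\label{s:lower}

\begin{pro}\label{p:lower}
For all $x,y\in E$,
\[
\log\rho_\eta(x,y)\ge\log q_T(x,y)-\Psi_\eta(x,y)-Ct^\theta R^{7n^4}.
\]
\end{pro}
\textbf{Proof.} Let $a=0$. By Proposition~\ref{p:control} and Corollary~\ref{c:J}, it suffices to find one control with $\EE\HH\le Ct^{1/2}R^{7n^4}$. We use the feedback
\[
h_s=-\frac{v_s}{T-s},
\]
of a type familiar from coupling proofs of Harnack inequalities~\cite{Wa}. The law of $Y$ on $[0,t]$ is absolutely continuous with respect to that of $Z^x$. By Theorem~\ref{t:known}(1), equation (\ref{veq}) with this feedback has an adapted solution $v\in C([0,t];\mathcal{C}^{7/4})$.

Since $\langle h,v^{n-1}\rangle\le0$, Lemma~\ref{l:energy} gives $L\le CN^{n^2}$. Moreover
\[
v_s=-\int_0^s\frac{T-s}{T-r}\,e^{-(s-r)A}F_r\,dr ,
\]
so (\ref{duh1}) gives $S\le1+CNLS^{1/2}$. Hence $S\le CN^{3n^2}$.

For $0\le k\le n-1$ we have $\|v_s^{k+1}\|_{L^1}\le C|v_s|S^k$. By (\ref{dual}), and (\ref{interp}) with $\alpha=\frac14$, it follows that $|\langle F_s,v_s\rangle|\le CN_sS^n|v_s|^{3/4}$. Therefore
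\begin{eqnarray*}
\frac d{ds}\frac{|v_s|^2}{T-s}&\le&-|h_s|^2+CN_sS^n|h_s|^{3/4}(T-s)^{-1/4}\\
&\le&-\tfrac12|h_s|^2+CN_s^2S^{2n}(T-s)^{-2/5}.
\end{eqnarray*}
Now integrate over $[0,t]$ and use $I_\eta(v_t,0)=\frac12\langle v_t,K_\eta v_t\rangle\le|v_t|^2/(4\eta)$. We obtain
\[
\HH\le Ct^{3/5}N^2S^{2n}\le Ct^{3/5}N^{7n^3},
\]
and Lemma~\ref{l:gauss} gives the required bound on $\EE\HH$.

In particular $h$ is a control. The process $v_s-\int_0^se^{-(s-r)A}h_r\,dr$ solves (\ref{dd}) for the noise $\hat W$. By uniqueness, $v$ is the process that (\ref{vreg}) associates with this control.\qed

\section{The upper bound}\label{s:upper}

\begin{pro}\label{p:upper}
For all $x,y\in E$,
\[
\log\rho_\eta(x,y)\le\log q_T(x,y)-\Psi_\eta(x,y)+Ct^\theta R^{n^3},
\]
and $q_\eta(X^x_t,y)$ is square integrable.
\end{pro}
\textbf{Proof.} If $y$ is smooth, then $q_\eta(\cdot,y)\le q_\eta(0,0)\exp(\frac12\|y\|_{H^1}^2)$. The inequality then follows from the case of equality in Proposition~\ref{p:control} and from Corollary~\ref{c:J}. Its right side is continuous in $y\in E$, and its left side is lower semicontinuous by Fatou's lemma. It therefore holds for all $y$. By (\ref{mehler}), $q_\eta(z,y)^2\le C_{\eta,y}\,q_\eta(z,2y)$ for all $z$, which gives the square integrability.\qed

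\textbf{Proof of Theorem~\ref{t:kernel}, except for joint continuity.} The bound on $\Theta_t$ is Lemma~\ref{l:theta}(2).

Suppose that $\mu(O)=0$. By Theorem~\ref{t:known}, $\PP_t1_O$ is continuous and vanishes $\mu$ a.e., so it vanishes everywhere. Thus $\PP_t(x,\cdot)$ has a density $k_t(x)\in L^1(\mu)$, and $x\mapsto k_t(x)$ is continuous in $L^1(\mu)$.

Fix $x$. We have $\rho_\eta(x,\cdot)=\QQ_\eta[\ZZ^{-1}e^{-V}k_t(x)]$. As $\eta\to0$ this converges to $\ZZ^{-1}e^{-V}k_t(x)$ in $L^1(\gamma)$, and hence a.e.\ along a subsequence. Also $V_\eta\to V$ a.e.\ and $q_T\to q_t$. Propositions~\ref{p:lower} and~\ref{p:upper}, together with (\ref{psilim}), show that (\ref{main}) holds for $\mu$ a.e.\ $y$, with $k_t(x)(y)$ in place of $p_t(x,y)$.

Now define the symmetric function
\[
p_t(x,y):=\int k_{t/2}(x)\,k_{t/2}(y)\,d\mu\in[0,\infty].
\]
Since $\PP_{t/2}$ is symmetric, $p_t(x,\cdot)=\PP_{t/2}k_{t/2}(x)$ is a version of $k_t(x)$. By Fatou's lemma, $p_t$ is lower semicontinuous. For each $x$, the set of $y$ at which the upper bound in (\ref{main}) fails is thus open and $\mu$-null, and so it is empty.

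In particular $\|k_{t/2}(x)\|_{L^2(\mu)}^2=p_t(x,x)$ is locally bounded. Being continuous in $L^1(\mu)$, the map $x\mapsto k_{t/2}(x)$ is then weakly continuous in $L^2(\mu)$. It follows that $p_t$ is continuous in each variable separately. Hence the lower bound in (\ref{main}) also holds everywhere.\qed

Joint continuity is proved at the end of the next section and is not used before then.

\section{The trace}\label{s:trace}

The exponential of the error bound in (\ref{main}) is not integrable, so Theorem~\ref{t:kernel} does not even show that the trace is finite. We therefore split a large field as $x+a$, where $x$ has moderate Wick powers and $a\in H^1$ is arbitrary. The point is that a path which must return to $a$ has to pay for the size of $a$. Define the Borel functions
\[
g_t(y):=\liminf_{\eta\to0}\log\frac{\rho_\eta(y,y)}{q_t(y,y)},\qquad
\NN(x):=1+\limsup_{r\to0}\sum_{j=1}^n\|\mathrm{He}_j(e^{-rA}x,c(r))\|_{-\kappa}.
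\]

\begin{pro}\label{p:large}
For all $t\in(0,1]$, $x\in E$ and $a\in H^1$,
\[
g_t(x+a)\le I_t(a,a)-C^{-1}t|a|^2+Ct^{-1+\frac1{4n^2}}\NN(x)^{4n^3}.
\]
\end{pro}
\textbf{Proof.} We may assume that $\NN(x)<\infty$. Let $y=x$, so that $R\le2\NN(x)$. By Proposition~\ref{p:upper} there is a control giving equality in Proposition~\ref{p:control}, and we have to bound $-J$ from above for this control. Throughout the proof, $\eta$ is below a deterministic threshold that depends on $t$, $x$ and $a$. Set $G:=M+1/t$.

We first bound $v$ in terms of $G$ alone. Interpolating in (\ref{terminal}) gives
\begin{equation}\label{close}
\|a-e^{-\eta A}v_t\|_{H^\sigma}\le C\eta^{1/(2n)}\HH^{1/2}.
\end{equation}
Since $H^\sigma\subset L^n$ and $e^{-\eta A}$ is a contraction on $L^n$, for small $\eta$ we get
\[
\|a\|_{L^n}^n-\|v_t\|_{L^n}^n\le n\|a\|_{L^n}^{n-1}\cdot C\eta^{1/(2n)}\HH^{1/2}\le M .
\]
Integrating (\ref{energy}) over $[0,t]$ therefore gives $\int_0^tD_s\,ds\le CM$. In particular $D_{s_0}\le CM/t$ for some $s_0$. Now use (\ref{energy}) on $[s_0,t]$ to bound $\|v_t\|_{L^n}$, the last display to bound $\|a\|_{L^n}$, and (\ref{energy}) again from time $0$. The result is
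\begin{equation}\label{Lper}
L\le CM+C(M/t)^{\frac n{2n-2}}\le C\min\big\{G^{\frac n{n-1}},\,M/t\big\}.
\end{equation}
By (\ref{close}), and (\ref{duh2}) at $s=t$,
\[
\|a\|_{H^\sigma}\le Ct^{-1/2}|a|+C\HH^{1/2}+CNLS^{1/2}.
\]
Inserting this in (\ref{duh2}) gives $S\le C(t^{-1/2}L+\HH^{1/2}+N^2L^2)$. Hence $U\le CG^3$.

By Lemma~\ref{l:gauss}, $\int_0^t\langle b_s,F_s\rangle ds$ has the same expectation as
\begin{eqnarray*}
&&\sum_{k=1}^{n-2}\int_0^t\langle b_s\zeta_k(s),v_s^k-a^k\rangle ds
+\sum_{k=0}^{n-2}\frac1{k!}\Big\langle\int_0^tw_s^{P^{(k)}}ds,\,a^k\Big\rangle
+\zeta_{n-1}\int_0^t\langle b_s,v_s^{n-1}\rangle ds\\
&&\qquad=:\mbox{term 1}+\mbox{term 2}+\mbox{term 3}.
\end{eqnarray*}
Let $\mathcal{R}:=N^2+t^{-2n\kappa}\NN(x)^n$. We claim that each term has absolute value at most $C\mathcal{R}\,G^{1-1/(2n^2)}$, almost surely. We use
\[
L^{(n-2)/n}\le CG^{1-\frac1{n-1}},\qquad U^{2n\epsilon}\le CG^{\frac1{2n^2}} .
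\]
For term 1 the claim follows from these inequalities and (\ref{key}).

For term 2, parts (2) and (3) of Lemma~\ref{l:theta} show that, for small $\eta$,
\[
\Big\|\int_0^tw_s^{P^{(k)}}ds\Big\|_{-\kappa}\le Ct^{-2n\kappa}\NN(x)^n .
\]
Also $[a^k]_{2\kappa}\le CL^{k/n}U^{n\epsilon}$ by (\ref{interp}). The claim follows from (\ref{dual}).

For term 3 the same argument would produce the power $G^1$, which is too large, so we use the oscillation of $b_s$. By (\ref{dual}) and the definition of $N_s$,
\[
|\langle b_s,v_s^{n-1}\rangle|\le CN_s(T-s)^{-1+1/n}[v_s^{n-1}]_{2/n}.
\]
Besides (\ref{top}) we have $[v_s^{n-1}]_{2/n}\le CU^n$, by (\ref{interp}). A geometric mean of the two bounds is
\[
[v_s^{n-1}]_{2/n}\le CU^{n\epsilon}L^{(n-2)/n}(1+D_s)^{(1-\epsilon)/n}.
\]
Since $1/\chi<\epsilon/n$, H\"older's inequality with three factors gives
\[
\int_0^tN_s(T-s)^{-1+\frac1n}(1+D_s)^{\frac{1-\epsilon}n}ds\le Ct^{\frac1n}N\Big(\frac1t\int_0^t(1+D_s)\,ds\Big)^{\frac1n}\le CNG^{\frac1n}.
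\]
The total exponent of $G$ is at most $1-\frac1{n-1}+\frac1n+\frac1{4n^2}\le1-\frac1{2n^2}$. This proves the claim.

Recall that $G=\HH+N^{n^2}+1/t$. By the claim and Young's inequality,
\[
-J\le-\tfrac12\EE\HH+Ct^{-1+\frac1{2n^2}}\,\EE\mathcal{R}^{2n^2}.
\]
By (\ref{Lper}), $t|a|^2\le tL\le C(\HH+N^{n^2})$. By Lemma~\ref{l:gauss}, $\EE\mathcal{R}^{2n^2}\le Ct^{-8n^3\kappa}\NN(x)^{4n^3}$. Letting $\eta\to0$ completes the proof.\qed

\textbf{Proof of Theorem~\ref{t:trace}.} Let $t\le1$. By the definition of $p_t$,
\[
\Tr\PP_t=\|\PP_{t/2}\|_{HS}^2=\int p_t(y,y)\,\mu(dy)\in(0,\infty].
\]
By (\ref{mehler}), $q_t(y,y)\gamma(dy)=(\Tr\QQ_t)\,\gamma_t(dy)$, where $\Tr\QQ_t=\prod_k(1-e^{-t\lambda_k})^{-1}$ and $\gamma_t$ is the centred Gaussian measure with covariance $A^{-1}\coth(tA/2)$. The Cameron--Martin space of $\gamma_t$ is $H^1$, with squared norm
\[
\langle a,A\tanh(tA/2)a\rangle=2I_t(a,a).
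\]
In view of (\ref{free}), we have to estimate
\[
\Delta_t:=\log\frac{\Tr\PP_t}{\Tr\QQ_t}=\log\int\frac{p_t(y,y)\,e^{-V(y)}}{\ZZ\,q_t(y,y)}\,\gamma_t(dy).
\]

Let $\alpha:=1/(16n^6)$ and $\Lambda:=t^{-1+\alpha}$. Write $\gamma_t=\gamma_t^<\otimes\gamma_t^>$ and $\gamma=\gamma^<\otimes\gamma^>$, according to the modes with $\lambda_k\le\Lambda$ and those with $\lambda_k>\Lambda$. Set $\nu_0:=\gamma^<\otimes\gamma_t^>$. The covariance of each of the measures $\gamma_t^>$ and $\nu_0$ is at most $Ct^{-\alpha}A^{-1}$. It differs from $A^{-1}$ by an operator whose trace norm is at most
\[
\sum_{\lambda_k\le\Lambda}\frac1{\lambda_k}+\sum_{\lambda_k>\Lambda}\frac2{t\lambda_k^2}\le Ct^{-\alpha}.
\]
By Lemma~\ref{l:wick} and (\ref{addition}), under either measure we have
\begin{equation}\label{Nmom}
\EE\,\NN(x)^l\le C_l\,t^{-nl\alpha/2},\qquad\EE\|x\|_{-\kappa}^l\le C_l\,t^{-l\alpha/2}.
\end{equation}

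We first bound $\Delta_t$ from below. We have $|V|\le C\NN$ a.e., and
\[
\Ent(\nu_0|\gamma_t)\le\tfrac12\sum_{\lambda_k\le\Lambda}\log\coth(t\lambda_k/2)\le C\Lambda\log(2/t).
\]
Jensen's inequality for $\nu_0$, together with (\ref{main}), the bound on $\Theta_t$ and (\ref{Nmom}), gives
\[
\Delta_t\ge-Ct^{-1/2}-C\Lambda\log(2/t).
\]

We turn to the upper bound. For every $y\in E$ we have $\QQ_\eta V(y)=V_\eta(y)$, because $\QQ_\eta V_r=V_{r+\eta}$ and $q_\eta(y,\cdot)\in L^2(\gamma)$. Jensen's inequality therefore gives
\[
\log\rho_\eta(y,y)\ge-\log\ZZ-V_\eta(y)+\QQ_\eta[\log p_t(y,\cdot)](y).
\]
The function $\log p_t(y,\cdot)$ is continuous, and it has polynomial growth by (\ref{main}). So the last term tends to $\log p_t(y,y)$ as $\eta\to0$. It follows that $\Delta_t\le\log\int e^{g_t}d\gamma_t$.

Fix $\ell\in\Pi_\Lambda H$, and let $\nu$ be a probability measure with $\Ent(\nu|\gamma_t^>)<\infty$. By Lemma~\ref{l:tal} there are random variables $x\sim\gamma_t^>$ and $a\in(1-\Pi_\Lambda)H^1$ such that $x+a\sim\nu$ and $\EE I_t(a,a)\le\Ent(\nu|\gamma_t^>)$. Apply Proposition~\ref{p:large} with the shift $\ell+a$, and use (\ref{Nmom}). This gives
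\[
\int g_t(\ell+z)\,\nu(dz)-\Ent(\nu|\gamma_t^>)\le I_t(\ell,\ell)-C^{-1}t|\ell|^2+Ct^{-1+\frac1{8n^2}}.
\]
Take for $\nu$ the measure with density proportional to $\exp(g_t(\ell+\cdot)\wedge j)$ and let $j\to\infty$. We find that the right side also bounds $\log\int e^{g_t(\ell+z)}\gamma_t^>(dz)$. The remaining integral is Gaussian:
\[
\int e^{I_t(\ell,\ell)-C^{-1}t|\ell|^2}\gamma_t^<(d\ell)=\prod_{\lambda_k\le\Lambda}\Big(\frac{C\lambda_k\tanh(t\lambda_k/2)}{2t}\Big)^{1/2}\le e^{C\Lambda\log(2/t)}.
\]
Altogether $|\Delta_t|\le Ct^{-1+\alpha/2}$, which proves (\ref{trace}). The trace class property for $t>1$ follows from the semigroup law.

Finally, Kohlbecker's Tauberian theorem~\cite[Theorem 4.12.1]{BGT} states that, for $c>0$, the relation $\log\int e^{-t\lambda}d\mathsf{n}(\lambda)\sim c/t$ as $t\to0$ is equivalent to $\log\mathsf{n}(\lambda)\sim2\sqrt{c\lambda}$ as $\lambda\to\infty$. We take $c=\pi/24$.\qed

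\textbf{End of the proof of Theorem~\ref{t:kernel}.} The map $x\mapsto k_{t/4}(x)$ is weakly continuous in $L^2(\mu)$, and $\PP_{t/4}$ is compact by Theorem~\ref{t:trace}. Hence $x\mapsto k_{t/2}(x)=\PP_{t/4}k_{t/4}(x)$ is continuous in the norm of $L^2(\mu)$, and $p_t$ is jointly continuous.\qed

\section{Concluding remarks}

The constants in Corollary~\ref{c:var} and Theorem~\ref{t:trace} have a common origin. At time $t$, about $1/(4\pi t)$ Fourier modes have not yet relaxed, and together they contribute to $\log p_t$ on the same scale as the squared distance. These constants are those of the linear equation. What we have proved is that no polynomial interaction changes them, and that, up to a factor tending to one, the whole effect of the interaction on bounded sets is the factor $\ZZ e^{\Theta_t}$. We have not tried to optimize the exponents in the error terms.

The argument uses additive noise, and it uses the equivalence of $\mu$ and $\gamma$. It does not cover the $\Phi^4_3$ equation, whose invariant measure is singular with respect to the free field~\cite{BG2}.

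\section{Appendix}

Here we state the known results used above.

We use the following properties of Besov spaces; see~\cite[Chapter 2]{BCD}. The operator $A^{\alpha/2}$ is an isomorphism from $\mathcal{C}^{\alpha'}$ to $\mathcal{C}^{\alpha'-\alpha}$, and $\mathcal{C}^{2\kappa}$ is an algebra. If $\varphi$ is the restriction to $[0,\infty)$ of a Schwartz function and $0<r\le2$, then
\begin{eqnarray}
\|\varphi(rA)u\|_{\alpha'}&\le&C_{\varphi,\alpha,\alpha'}\,r^{-(\alpha'-\alpha)/2}\|u\|_\alpha\qquad(\alpha\le\alpha'),\label{smooth}\\
\|ug\|_{-\kappa}&\le&C\|u\|_{-\kappa}\|g\|_{2\kappa},\label{prod}\\
|\langle u,g\rangle|&\le&C_{\alpha,\alpha'}\|u\|_{-\alpha}[g]_{\alpha'}\qquad(0<\alpha<\alpha'<1).\label{dual}
\end{eqnarray}
The last two inequalities and the embedding $H^{1+2\kappa}\subset\mathcal{C}^{2\kappa}$ give
\begin{equation}\label{prod2}
\|ug\|_{H^{-1-2\kappa}}\le C\|u\|_{-\kappa}[g]_{2\kappa}.
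\end{equation}
Multiplication is also continuous from $\mathcal{C}^{-\kappa}\times H^{1/2}$ to $H^{-1/2}$.

\begin{lem}[Wick powers]\label{l:wick}
Let $\phi$ be a centred Gaussian field on $\TT$ whose covariance $\Gamma$ is a function of $A$ and satisfies $\Gamma\le\varrho A^{-1}$ for a number $\varrho>0$. For $j\le n$, the functions $\mathrm{He}_j(e^{-rA}\phi,\Tr(\Gamma e^{-2rA}))$ converge in $E$ as $r=2^{-i}\to0$, almost surely and in every moment. The limit $\phi^{\diamond j}$ satisfies $\EE\|\phi^{\diamond j}\|_{-\kappa}^l\le C_l\,\varrho^{jl/2}$.
\end{lem}
For $\Gamma=A^{-1}$ this is the standard construction~\cite{DD,MW}, in which the moments converge at a polynomial rate in $r$. For general $\Gamma$, add an independent Gaussian field with covariance $\varrho A^{-1}-\Gamma$ and take conditional expectations given $\phi$.

\begin{thm}[Solutions, strong Feller property and reversibility]\label{t:known}
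Let $\kappa$ be small enough, depending on $n$.
\begin{enumerate}
\item Let $x\in E$ and $t>0$. The Wick powers of $Z^x_s$ of order at most $n$ have versions that are continuous in $E$ for $s>0$ and are $O(s^{-2n\kappa})$ as $s\to0$. For almost every path, (\ref{dd}) has a unique mild solution in $C([0,t];\mathcal{C}^{7/4})$, and this solution is adapted. The same holds if a term $-\omega(s)u$ is added to the right side, where $\omega:[0,t]\to\mathbb{R}$ is continuous.
\item The processes $X^x$ form a Markov family with continuous paths in $E$. For each $t>0$ the map $x\mapsto\PP_t(x,\cdot)$ is continuous in total variation.
\item The semigroup $(\PP_t)$ is symmetric with respect to $\mu$.
\end{enumerate}
\end{thm}
Part (1) is the theory of~\cite{DD,MW}, given for general $P$ in~\cite[Sections 2 and 3]{TW}; the exponent $7/4$ follows from (\ref{smooth}) and the mild formulation. That theory is deterministic and allows arbitrary lower order coefficients, and the term $-\omega u$ only changes one of them. Part (2) is proved in~\cite[Sections 4 and 5]{TW}; see also~\cite{HM}. Part (3) is proved in~\cite{RZZ}. Our factor $\sqrt2$ in front of the noise amounts to rescaling the field.

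We write $\Ent(\nu|\nu')=\int\log\frac{d\nu}{d\nu'}\,d\nu$ for relative entropy.

\begin{lem}[F\"ollmer's drift]\label{l:follmer}
Let $\mathbb{P}$ be the law of the cylindrical Wiener process $W$ on $[0,t]$.
\begin{enumerate}
\item Let $B$ be a cylindrical Wiener process and let $\xi$ be progressively measurable with $\EE\int_0^t|\xi_s|^2ds<\infty$. Then the law $\mathbb{Q}$ of $B+2^{-1/2}\int_0^\cdot\xi_s\,ds$ satisfies $\mathbb{Q}\ll\mathbb{P}$ and $\Ent(\mathbb{Q}|\mathbb{P})\le\frac14\EE\int_0^t|\xi_s|^2ds$.
\item Let $\mathbb{Q}$ have a positive square integrable density with respect to $\mathbb{P}$. Then there is a progressively measurable $\xi$ such that $B:=W-2^{-1/2}\int_0^\cdot\xi_s\,ds$ is a cylindrical Wiener process under $\mathbb{Q}$, for the filtration of $W$, and $\Ent(\mathbb{Q}|\mathbb{P})=\frac14\EE_{\mathbb{Q}}\int_0^t|\xi_s|^2ds$.
\end{enumerate}
\end{lem}
See~\cite{Fo,Le}. The proofs use Girsanov's theorem and martingale representation, and they do not depend on the dimension of the noise.

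\begin{lem}[Talagrand's inequality~\cite{Ta,FU}]\label{l:tal}
Let $\gamma'$ be a centred Gaussian measure on a separable Banach space, with Cameron--Martin norm $\|\cdot\|_{CM}$. If $\Ent(\nu|\gamma')<\infty$, then there are random variables $x\sim\gamma'$ and $z\sim\nu$ with $\frac12\EE\|z-x\|_{CM}^2\le\Ent(\nu|\gamma')$.
\end{lem}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BG1} N. Barashkov and M. Gubinelli, A variational method for $\Phi^4_3$, \emph{Duke Math. J.} 169 (2020).

\bibitem{BG2} N. Barashkov and M. Gubinelli, The $\Phi^4_3$ measure via Girsanov's theorem, \emph{Electron. J. Probab.} 26 (2021).

\bibitem{BS} A. Bendikov and L. Saloff-Coste, On- and off-diagonal heat kernel behaviors on certain infinite dimensional local Dirichlet spaces, \emph{Amer. J. Math.} 122 (2000).

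\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998).

\bibitem{DD} G. Da Prato and A. Debussche, Strong solutions to the stochastic quantization equations, \emph{Ann. Probab.} 31 (2003).

\bibitem{FU} D. Feyel and A. S. \"Ust\"unel, Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space, \emph{Probab. Theory Related Fields} 128 (2004).

\bibitem{FS} W. H. Fleming and S.-J. Sheu, Stochastic variational formula for fundamental solutions of parabolic PDE, \emph{Appl. Math. Optim.} 13 (1985).

\bibitem{Fo} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes, Lecture Notes in Control and Information Sciences 69, Springer, 1985.

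\bibitem{GM1} B. Goldys and B. Maslowski, Lower estimates of transition densities and bounds on exponential ergodicity for stochastic PDE's, \emph{Ann. Probab.} 34 (2006); arXiv:math/0402307.

\bibitem{GM2} B. Goldys and B. Maslowski, The Ornstein--Uhlenbeck bridge and applications to Markov semigroups, \emph{Stochastic Process. Appl.} 118 (2008); arXiv:math/0610386.

\bibitem{HM} M. Hairer and J. Mattingly, The strong Feller property for singular stochastic PDEs, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018).

\bibitem{HR} M. Hino and J. A. Ram\'{\i}rez, Small-time Gaussian behavior of symmetric diffusion semigroups, \emph{Ann. Probab.} 31 (2003).

\bibitem{Je1} T. Jegaraj, Small time asymptotics of Ornstein--Uhlenbeck densities in Hilbert spaces, \emph{Electron. Commun. Probab.} 14 (2009).

\bibitem{Je2} T. Jegaraj, Small time asymptotics for stochastic evolution equations, \emph{J. Theoret. Probab.} 24 (2011).

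\bibitem{Le} J. Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).

\bibitem{LLX} S. Li, W. Liu and Y. Xie, Small time asymptotics for SPDEs with locally monotone coefficients, arXiv:1910.02243.

\bibitem{MRS} J. C. Mattingly, M. Romito and L. Su, The Gaussian structure of the singular stochastic Burgers equation, arXiv:2104.07492.

\bibitem{Mo} S. A. Molchanov, Diffusion processes and Riemannian geometry, \emph{Russian Math. Surveys} 30 (1975).

\bibitem{MW} J.-C. Mourrat and H. Weber, Global well-posedness of the dynamic $\Phi^4$ model in the plane, \emph{Ann. Probab.} 45 (2017).

\bibitem{RZZ} M. R\"ockner, R. Zhu and X. Zhu, Restricted Markov uniqueness for the stochastic quantization of $P(\Phi)_2$ and its applications, \emph{J. Funct. Anal.} 272 (2017).

\bibitem{Si} B. Simon, \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}, Princeton University Press, 1974.

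\bibitem{Ta} M. Talagrand, Transportation cost for Gaussian and other product measures, \emph{Geom. Funct. Anal.} 6 (1996).

\bibitem{TW} P. Tsatsoulis and H. Weber, Spectral gap for the stochastic quantization equation on the 2-dimensional torus, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018); arXiv:1609.08447.

\bibitem{Va} S. R. S. Varadhan, On the behavior of the fundamental solution of the heat equation with variable coefficients, and Diffusion processes in a small time interval, both in \emph{Comm. Pure Appl. Math.} 20 (1967).

\bibitem{Wa} F.-Y. Wang, Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds, \emph{Ann. Probab.} 39 (2011).

\bibitem{XZ} T. Xu and T. Zhang, On the small time asymptotics of the two-dimensional stochastic Navier--Stokes equations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009).

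\bibitem{Zh} T. S. Zhang, On the small time asymptotics of diffusion processes on Hilbert spaces, \emph{Ann. Probab.} 28 (2000).

\end{thebibliography}

\end{document}
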